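\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\nul}{\operatorname{null}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\eps}{\varepsilon}

\title{Beyond $q+1$: A $\frac{1-o(1)}{q\ln 2}$-Approximation for Prophet Inequalities under the Intersection of $q$ Arbitrary Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For prophet inequalities under the intersection of $q$ matroids, Kalantarzadeh and Pashkovich, and also MacRury, Nuti, and Vondr\'ak, obtained a $\frac1{q+1}$ fraction of the prophet's value. Their analyses use the ex-ante relaxation, whose integrality gap can be as large as $q-1$.

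We improve this guarantee by a constant factor. For $q$ arbitrary matroids and arbitrary independent values, we give an order-oblivious online algorithm that obtains a $\frac{1-o(1)}{q\ln 2}$ fraction of the prophet's value as $q\to\infty$. The competitive ratio thus drops from $q+1$ to $(0.693\ldots+o(1))q$. For values in $\{0,1\}$, it drops to $(\frac12+o(1))q$. We make no assumption on the representability or the rank of the matroids.

The algorithm simulates a random feasible set whose members are hard to predict from one another. We build this set by subsampling the prophet's solution and by a randomized local search, whose swaps are decorrelated using a Bollob\'as-type coloring argument.
\end{abstract}

\section{Introduction}

In a prophet inequality problem, elements with independent values drawn from known distributions arrive one at a time. An online algorithm decides on each element when it arrives and must keep its selection feasible. It is compared with a prophet who selects the best feasible set in hindsight. When the feasible sets form a matroid, Kleinberg and Weinberg~\cite{KW} showed that the best possible guarantee is $\frac12$.

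The picture is less complete for the intersection of $q$ matroids. Kleinberg and Weinberg obtained a $\frac1{4q-2}$-approximation, and Feldman, Svensson, and Zenklusen~\cite{FSZ} reached $\frac1{e(q+1)}$ through online contention resolution. Correa, Cristi, Fielbaum, Pollner, and Weinberg~\cite{CCFPW} obtained $\frac1{q+1}$ for partition matroids. Kalantarzadeh and Pashkovich~\cite{KP} proved the $\frac1{q+1}$ guarantee for arbitrary matroids with an almost non-adaptive algorithm. MacRury, Nuti, and Vondr\'ak~\cite{MNV} proved it for the larger class of $q$-matchoids.

On the negative side, Saxena, Velusamy, and Weinberg~\cite{SVW} strengthened an $\Omega(\sqrt q)$ lower bound of~\cite{KW} on the competitive ratio. Fotakis, Platanos, and Tolias~\cite{FPT} recently raised it to $\Omega(q/\log q)$, already for partition matroids.

The $\frac1{q+1}$ guarantees of~\cite{KP,MNV} are proved against the ex-ante relaxation over the intersection of the $q$ matroid polytopes. This relaxation has integrality gap $q-1$ whenever $q-1$ is a prime power~\cite{CL}. An analysis that uses only this relaxation therefore cannot improve the leading constant. We show that the constant can nevertheless be improved against the prophet.

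\subsection{Our result and techniques}

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $q_0$ such that the following holds for all $q\ge q_0$. Every prophet inequality instance constrained by the intersection of $q$ matroids admits an order-oblivious online algorithm with
\[
\E[\mathrm{ALG}]\ \ge\ \frac{1-\eps}{q\ln 2}\,\E[\mathrm{PROPHET}].
\]
If all values lie in $\{0,1\}$, the factor can be replaced by $\frac{2-\eps}{q}$.
\end{theorem}

Call an element together with one of its possible values an \emph{atom}. Suppose that $S$ is a random feasible set of atoms. An online algorithm can collect every atom of $S$ that is not too predictable from the rest of $S$. Our task is thus to build a random feasible set that is both valuable and unpredictable. We distinguish two kinds of atoms, by comparing the probability $p_a$ that an atom $a$ occurs with the probability $x_a$ that the prophet selects it.

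If $p_a/x_a\le\exp(q\sqrt{\ln q})$, the atom is \emph{scarce}. For these atoms we subsample the prophet's solution at rate $t/q$, where $t$ is any constant. Such a sample carries too little information to predict many further atoms.

The other atoms are \emph{abundant}. For these we can afford correlations of strength $\exp(O(q\ln\ln q))$. We run a local search that replaces one atom by two. The two new atoms come from a single solution of the prophet, which makes them compatible but may also let each determine the other. A random coloring of parallel classes removes most of this correlation and preserves compatibility.

It remains to combine different scales of value, since low-valued atoms could reveal the high-valued atoms that they avoid. For scarce atoms we show that little is revealed. For abundant atoms we let the high-valued atoms delete the conflicting low-valued ones, and we hide these deletions in random noise.

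\subsection{Comparison with related work and computational aspects}

Table~\ref{tab} lists the relevant bounds. Theorem~\ref{thm:main} improves the approximation factor of~\cite{KP,MNV} for large $q$, but it does not keep the other features of their algorithms. Our algorithm is adaptive, and we do not claim polynomial running time. Its benchmark is the prophet, which is unavoidable by the integrality gap above. We also do not determine the optimal dependence on $q$: a logarithmic gap to the bound of~\cite{FPT} remains.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Result} & \textbf{Fraction of the prophet's value} & \textbf{Reference}\\ \hline
Achievable & $1/(4q-2)$ & \cite{KW}\\ \hline
Achievable, ex-ante & $1/(e(q+1))$ & \cite{FSZ}\\ \hline
Achievable, ex-ante & $1/(q+1)$ & \cite{KP,MNV}\\ \hline
Achievable & $(1.442\ldots-o(1))/q$ & this work\\ \hline
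Impossibility & at most $O(\log q/q)$ & \cite{FPT}\\ \hline
\end{tabular}
\caption{Guarantees for the intersection of $q$ arbitrary matroids under adversarial arrival order.}
\label{tab}
\end{table}

Several ingredients have precedents. The online simulation is a form of the simulate-then-replace method of Aminian, Niazadeh, and Nuti~\cite{ANN}. The treatment of scarce atoms is in the spirit of the large-deviation arguments of Rubinstein~\cite{Rub} and Zhang~\cite{Zhang} for downward-closed constraints. The coloring adapts the random separation proof of Bollob\'as's set-pair inequality~\cite{Bol}.

Offline, local search gives ratio about $q/2$ for unweighted matroid intersection~\cite{LSV}. Singer and Thiery~\cite{ST} applied it to randomly shifted weight classes, and Feldman and Ward~\cite{FW} refined this to $(q+1)\ln2$. The accounting in Lemma~\ref{lem:size}, and hence the constant $\ln 2$, follows these works. Finally, the protective sets in Section~\ref{sec:abundant} are analogues of the dense sets extracted in~\cite{KP}.

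\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the model and reduces the problem to constructing a random feasible set. Section~\ref{sec:scarce} treats scarce atoms. Section~\ref{sec:local} develops the local search for a single class of values, and Section~\ref{sec:abundant} combines the classes of abundant atoms. Section~\ref{sec:final} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Online Model and Atoms}

We are given matroids $M_1,\dots,M_q$ on a finite set $U$ and independent nonnegative integrable values $X_e$, $e\in U$. A set is \emph{feasible} if it is independent in every $M_j$. The arrival order is fixed before the values and the algorithm's random choices are drawn. An algorithm is \emph{order-oblivious} if it is not told this order in advance.

Rounding the values down to a sufficiently rich finite set loses an arbitrarily small fraction of the prophet's value, by monotone convergence. We therefore assume that every $X_e$ has finite support.

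An \emph{atom} of $e$ is a pair $a=(e,v_a)$ with $v_a>0$ and $p_a:=\Pr[X_e=v_a]>0$. We regard the matroids as defined on atoms, with the atoms of one element parallel to each other. Let $A$ be the random set of realized atoms, and let $O\subseteq A$ be the prophet's solution. Put
\[
x_a:=\Pr[a\in O],\qquad W:=\sum_a x_av_a=\E[\mathrm{PROPHET}].
\]
We discard the atoms with $x_a=0$. For a vector $y$ we write $y(T)=\sum_{a\in T}y_a$ and $y^T=\prod_{a\in T}y_a$. In all estimates, $O$ is independent of the sets we construct unless it is explicitly used to construct them.

\begin{definition}[Scarce and abundant atoms]
Let $D:=\exp(q\sqrt{\ln q})$. An atom is \emph{scarce} if $p_a\le Dx_a$, and \emph{abundant} otherwise. The contributions of the two kinds to $W$ are denoted by $W_{\rm sc}$ and $W_{\rm ab}$.
\end{definition}

\begin{remark}[Replication]\label{rem:rep}
We may replace the instance by the direct sum of many independent copies. Indeed, an algorithm for the sum yields one with the same ratio for the original instance: treat the real input as a uniformly random copy and simulate the other copies. Replication does not change $p_a$ or $x_a$. Hence we may assume that the atoms of each value that occurs have arbitrarily large total $x$-mass.
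\end{remark}

\subsection{Matroid Operations and Nullity}

For a matroid with rank function $r$, the \emph{nullity of $X$ modulo $F$} is
\[
\nul(X\mid F):=|X|-\bigl(r(X\cup F)-r(F)\bigr).
\]
We omit $F$ when it is empty. A subscript $j$ on $\nul$ or on the closure $\cl$ refers to the $j$th matroid. We allow repeated atoms and treat them as parallel copies; $\sqcup$ denotes union with repetitions. The following facts are immediate from the rank axioms.
\begin{enumerate}
\item[(N1)] $\nul(X\mid F)$ is nondecreasing in both $X$ and $F$.
\item[(N2)] $\nul(X\sqcup Y\mid F)=\nul(X\mid F)+\nul(Y\mid F\cup X)$. In particular, nullity is superadditive in its first argument, and $\nul(X\mid Y)=\nul(Y\mid X)$ for independent sets $X,Y$.
\item[(N3)] $\nul(X\mid F\cup Y)\le \nul(X\mid F)+|Y|$.
\item[(N4)] Deleting $\nul(X\mid F)$ suitable atoms from $X$ leaves a set of nullity zero modulo $F$. Hence a uniformly random pair from $X$ has expected nullity at most $2\nul(X\mid F)/|X|$.
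\end{enumerate}
For independent sets $X$ and $Y$, and any $F$, we also have
\begin{equation}\label{eq:protect}
\nul(Y\mid X)\le \nul(X\mid F)+\nul(Y\mid F\cup X)-\nul(Y\mid F).
\end{equation}
Indeed, by (N2) the right-hand side equals $\nul(X\mid F\cup Y)\ge\nul(X\mid Y)$.

We use Brualdi's exchange theorem~\cite{Bru}: for bases $B,B'$ of a matroid, there is a bijection $\beta:B\setminus B'\to B'\setminus B$ such that $B-a+\beta(a)$ is a basis for every $a\in B\setminus B'$.

\subsection{Reduction to Random Feasible Sets}

\begin{definition}[Exposed atom]
Let $S$ be a random feasible set of atoms with law $\nu$. An atom $a\in S$ is \emph{exposed} if $\nu(S)>p_a\,\nu(S-a)$.
\end{definition}

\begin{lemma}[Online simulation]\label{lem:online}
For every random feasible set $S$, there is an order-oblivious algorithm whose expected value is at least the expected value of the unexposed atoms of $S$.
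\end{lemma}

\begin{proof}
The algorithm keeps a feasible state $Z$, initially drawn from $\nu$. When $e$ arrives, let $T$ be $Z$ without its atom of $e$, if it has one. Resample the part of $Z$ that belongs to $e$ from its conditional law under $\nu$ given $T$. Let $\pi_a$ be the conditional probability of the atom $a$ of $e$. Couple the resampling maximally with $X_e$, so that each $a$ is both resampled and realized with probability $\min\{p_a,\pi_a\}$. Accept $e$ when this happens.

By induction, $Z$ always has law $\nu$ and is independent of the values that have not arrived. Accepted atoms stay in $Z$, so the selection is feasible. The probability of accepting $a$ is at least
\[
\sum_{T}\min\{p_a\nu(T),\nu(T+a)\},
\]
where $T$ ranges over the sets with no atom of $e$. This is at least the probability that $a$ belongs to $S$ and is unexposed.
\end{proof}

\section{An Approximation for Scarce Atoms via Subsampling}\label{sec:scarce}

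In this section we beat $1/q$ by an arbitrary constant factor on the scarce atoms.

\begin{theorem}\label{thm:scarce}
Fix $t\ge1$ and let $q$ be sufficiently large in terms of $t$. There is a random feasible set whose unexposed atoms have expected value at least $\frac{t}{8q}W_{\rm sc}$.
\end{theorem}

\subsection{The Sampling Procedure}

Let $\delta:=t/q$ and $R:=4t$. Class $E_c$ consists of the scarce atoms with $R^c\le v_a<R^{c+1}$, and $n_c:=x(E_c)$. Keep only the even or only the odd classes, so that the kept atoms contribute $W'\ge W_{\rm sc}/2$. In this section $O$ is restricted to the kept atoms. Subscripts such as $T_c$ and $T_{>c}$ restrict a set to the indicated classes.

Fix a linear order $\prec$ of the atoms in which higher classes come first. For a set $T$, define
\[
G_c(O,T):=\bigl\{z\in O_c:\ z\notin\cl_j\bigl(T_{>c}\cup\{z'\in O:z'\prec z\}\bigr)\text{ for all }j\bigr\}.
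\]
We build $S$ from the highest class to the lowest. For class $c$, draw a fresh copy of $(A,O)$ and put each atom of $G_c(O,S)$ into $S_c$ independently with probability $\delta$. The resulting set is feasible.

\begin{lemma}\label{lem:scarce-value}
We have $\E[v(S)]\ge\delta W'/2$.
\end{lemma}

\begin{proof}
Since $O$ is independent, each matroid excludes at most $|S_{>c}|$ atoms of $O_c$ from $G_c$. Kept classes differ by at least two, so $\sum_cR^{c+1}|S_{>c}|\le 2v(S)/R$. Together with $\E[v(S)]\le\delta W'$, this gives
\[
\E[v(S)]\ge\delta\Bigl(W'-\frac{2q}{R}\,\delta W'\Bigr)=\frac{\delta W'}2.\qedhere
\]
\end{proof}

\subsection{Exposed Atoms}

Let $P_c(\cdot\mid T)$ be the law of the $\delta$-subsample of $G_c(O,T)$. It depends on $T$ only through $T_{>c}$. For $a\in S_b$, the law $\nu$ of $S$ satisfies
\begin{equation}\label{eq:factor}
\frac{\nu(S)}{\nu(S-a)}=\frac{P_b(S_b\mid S)}{P_b(S_b-a\mid S)}\cdot\Lambda_a,
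\qquad
\Lambda_a:=\prod_{c<b}\frac{P_c(S_c\mid S)}{P_c(S_c\mid S-a)}.
\end{equation}
The denominators are positive because $G_c(O,S)\subseteq G_c(O,S-a)$. We bound the two factors separately.

\begin{lemma}[Lower classes reveal little]\label{lem:lower}
For $a\in S_b$, we have $\Pr[\Lambda_a>q^{1/4}\mid S_{\ge b}]\le 4(2t+1)/\ln q$.
\end{lemma}

\begin{proof}
We first show that, for any fixed $O$ and $S$,
\begin{equation}\label{eq:sens}
\sum_{c<b}|G_c(O,S-a)\setminus G_c(O,S)|\le q.
\end{equation}
For $z\in O_c$ with $c<b$, put $B_z:=(S_{>c}-a)\cup\{z'\in O:z'\prec z\}$. If $z$ is counted in \eqref{eq:sens}, then $z\in\cl_j(B_z+a)\setminus\cl_j(B_z)$ for some $j$. By exchange, $a\in\cl_j(B_z+z)$. For every later $z'$ we have $B_{z'}\supseteq B_z+z$, so adding $a$ to $B_{z'}$ does not change its closure in $M_j$. Each $j$ thus accounts for at most one atom, which proves \eqref{eq:sens}.

For $G\subseteq G'$, the Kullback--Leibler divergence of the $\delta$-subsample of $G$ from that of $G'$ is $|G'\setminus G|\ln\frac1{1-\delta}\le2\delta|G'\setminus G|$. By joint convexity and the chain rule for divergence, \eqref{eq:sens} gives $\E[\ln\Lambda_a\mid S_{\ge b}]\le2\delta q=2t$. Moreover, $\E[1/\Lambda_a\mid S_{\ge b}]\le1$, so the negative part of $\ln\Lambda_a$ has expectation at most $1$. Markov's inequality for the positive part finishes the proof.
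\end{proof}

\begin{lemma}[A class reveals little about itself]\label{lem:own}
The expected number of atoms $a\in S_b$ for which the first factor in \eqref{eq:factor} exceeds $q^{-1/4}p_a$ is $O(t\,\delta n_b/\sqrt{\ln q})$.
\end{lemma}

\begin{proof}
Condition on $S_{>b}$ and write $P:=P_b(\cdot\mid S)$. Let $(A,O)$ be the copy used for class $b$, and let $G:=G_b(O,S)$. For $T$ with $P(T)>0$, define
\[
L(T):=\{a\in E_b\setminus T:\ P(T+a)>q^{-1/4}p_aP(T)\}.
\]
Then, for large $q$,
\[
\E[p(L(S_b))]\le q^{1/4}\sum_T\sum_{a\notin T}P(T+a)=q^{1/4}\,\E|S_b|\le n_b/\sqrt q .
\]

Let $\lambda:=\sqrt q$. We have $\Pr[S_b=T\mid A]\le\delta^{|T|}\mathbf 1[T\subseteq A]$ and $\Pr[T\subseteq A]\le D^{|T|}x^T$. Since $T+a$ is feasible for $a\in L(T)$, the sets $T$ and $L(T)$ involve different elements. Hence
$\E[\lambda^{|A\cap L(T)|}\mid T\subseteq A]\le e^{\lambda p(L(T))}$. It follows that
\[
\E\Bigl[\lambda^{|A\cap L(S_b)|}\,e^{-\lambda p(L(S_b))}\,D^{-|S_b|}\Bigr]
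\le\sum_{T\subseteq E_b}\delta^{|T|}x^T\le e^{\delta n_b}.
\]
By Jensen's inequality,
\[
\tfrac12\ln q\cdot\E|A\cap L(S_b)|\le n_b+\delta n_b\ln D+\delta n_b\le n_b\bigl(2+t\sqrt{\ln q}\bigr).
\]

Finally, $P(T+a)=\frac{\delta}{1-\delta}\Pr[S_b=T,\ a\in G]$ for $a\notin T$, and $G\subseteq A$. The expectation in the lemma is therefore
\[
\sum_T\sum_{a\in L(T)}P(T+a)\le2\delta\,\E|A\cap L(S_b)|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scarce}]
By \eqref{eq:factor} and Lemmas~\ref{lem:lower} and~\ref{lem:own}, class $b$ contains $O(t\,\delta n_b/\sqrt{\ln q})$ exposed atoms in expectation. Their expected value, summed over all classes, is $O(tR\,\delta W'/\sqrt{\ln q})\le\delta W'/4$. By Lemma~\ref{lem:scarce-value}, the unexposed atoms have expected value at least $\delta W'/4\ge tW_{\rm sc}/(8q)$.
\end{proof}

\section{Randomized Local Search for a Single Class}\label{sec:local}

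From now on, $\eps\le1/10$ is fixed with $1/\eps$ an integer, and $q$ is sufficiently large in terms of $\eps$. A \emph{chain} is a nested sequence of sets, associated with one of the matroids. Nullities modulo its members are taken in that matroid.

\subsection{Decoupling a Pair}

The next lemma makes two random atoms nearly independent without creating new dependencies in the matroids.

\begin{lemma}[Decoupling]\label{lem:decouple}
Let $(z,z')$ be a random pair of atoms, each with law $\mu$. Consider $s$ chains with at most $L$ members each, and let $\Gamma:=2(2L+2)^{3s}$. On an extension of the probability space, there are an atom $y$ with law $\mu$ and an event $\mathcal E$ of probability at least $\frac12$ such that:
\begin{enumerate}
\item[(i)] $\nul(\{z,y\}\mid F)\le\nul(\{z,z'\}\mid F)$ for every member $F$ of every chain;
\item[(ii)] $\Pr[z=a,\ y=a',\ \mathcal E]\le\Gamma\mu(a)\mu(a')$ for all atoms $a,a'$.
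\end{enumerate}
\end{lemma}

\begin{proof}
For each chain $F_1\subseteq F_2\subseteq\cdots$, in a matroid $M$, record three numbers: how many members span $z$, how many span $z'$, and the number $h$ of members modulo which the pair has nullity zero. If $h\ge1$, then $z$ and $z'$ lie in different parallel classes of $M/F_h$. In that case, color the class of $z$ red, the class of $z'$ blue, and all other parallel classes independently and uniformly.

Let $w$ consist of all these numbers and colorings. Let $Q$ be the law obtained by choosing each number uniformly from $\{0,\dots,L\}$ and then choosing the corresponding colorings uniformly. Then
\[
\Pr[w\mid z,z']\le4^s(L+1)^{3s}Q(w)\le\tfrac{\Gamma}2\,Q(w).
\]

Draw $y$ from the conditional law of $z'$ given $w$, independently of $(z,z')$ given $w$. Then $y$ has law $\mu$ and is spanned by the same chain members as $z'$. If $h\ge1$, then $y$ is blue while $z$ is red, so $\{z,y\}$ has nullity zero modulo $F_1,\dots,F_h$. Modulo a later member, the original pair has nullity at least one. For either pair, the nullity is two exactly when that member spans both atoms. This proves (i).

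Let $\mathcal E$ be the event that $\Pr[w]\ge Q(w)/2$. Its complement has probability at most $\frac12$. For $w$ in $\mathcal E$,
\[
\Pr[z=a,\ y=a',\ w]=\frac{\Pr[z=a,w]\Pr[z'=a',w]}{\Pr[w]}\le\Gamma\mu(a')\Pr[z=a,w].
\]
Summing over $w$ proves (ii).
\end{proof}

\subsection{The Swapping Procedure}

In this subsection, $O$ and $x$ are general, and feasibility, nullity, and closure refer to $N_1,\dots,N_q$.

\begin{lemma}[Local search]\label{lem:local}
There is $K\ge1$, depending only on $\eps$, with the following property. Let $N_1,\dots,N_q$ be matroids on a common finite set. Let $O$ be a random feasible set with $\Pr[a\in O]\le x_a$, and suppose that $n:=\sum_ax_a$ is sufficiently large in terms of $q$ and $\eps$. For each $N_j$, fix two chains with at most $L$ members each. Then there is a random feasible set $S$ such that:
\begin{enumerate}
\item[(a)] always $|S|\le 3n/(\eps q)$;
\item[(b)] always $|S|\ge2n/(\eps q)$ or $\sum_j\E_O\nul_j(S\mid O)\ge2\,\E|O|-\eps n$;
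\item[(c)] $\Pr[T\subseteq S]\le D_0^{|T|}x^T$ for every $T$, where $D_0:=K(2L+2)^{9q}$;
\item[(d)] $\E\nul_j(S\mid F)\le\frac Kq\bigl(\E\nul_j(O\mid F)+\frac nq\bigr)$ for every member $F$ of the chains of $N_j$.
\end{enumerate}
\end{lemma}

Property (b) gives the factor two: it implies $|S|\ge(2\,\E|O|-\eps n)/q$. Property (c) will bound the number of exposed atoms. Property (d) will bound the conflicts between different classes.

\begin{proof}
Put
\[
\gamma:=\frac{\eps^2}{64},\qquad k_0:=\frac{\eps n}{16q},\qquad k:=\Bigl\lfloor\frac{\gamma^2k_0}{16}\Bigr\rfloor,\qquad
\Delta_F:=\E\nul_j(O\mid F)+\frac{4n}{\eps q}.
\]
Start with $S=\emptyset$ and stop as soon as (b) holds. Call an atom \emph{addable} if it lies in no $\cl_j(S)$. The procedure works in rounds, each with two phases.
\begin{enumerate}
\item While $O$ contains at least $\eps n/4$ addable atoms in expectation, insert an addable atom $a$, chosen with probability proportional to $\Pr[a\in O]$.
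\item Perform a \emph{batch of swaps}, described below, which increases $|S|$ by at least $k/4$ and at most $k$.
\end{enumerate}
It follows that the number of rounds is bounded in terms of $\eps$, that (a) holds, and that at most $3n/(\eps q)$ insertions are made in total.

An insertion chooses $a$ with probability at most $4x_a/(\eps n)$. By (N2) and (N3), it increases $\nul_j(S\mid F)$ in expectation by at most
\[
\frac4{\eps n}\E\nul_j(O\mid F\cup S)\le\frac{4\Delta_F}{\eps n}.
\]
Thus the insertions increase this nullity by at most $12\Delta_F/(\eps^2q)$ in total. A given phase inserts all atoms of a set $T$ with probability at most $(12/\eps^2)^{|T|}x^T$.

We now fix the set $S$ at the start of a batch. At this point (b) fails, and $O$ has fewer than $\eps n/4$ addable atoms in expectation.

\medskip\noindent\emph{Step 1: atoms with a single obstruction.}
For each $O$ and $j$, use (N4) to choose $O_j\subseteq O$ of size $\nul_j(O\mid S)$ with $\nul_j(O\setminus O_j\mid S)=0$. Note that $O_j\supseteq O\cap\cl_j(S)$. At least $|O|-\frac12\sum_j|O_j|$ atoms of $O$ lie in at most one $O_j$. Since (b) fails, this number has expectation at least $\eps n/2$. Let $P\subseteq O$ consist of the non-addable atoms among them, so that
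\[
\E|P|\ge\eps n/4.
\]
Every atom of $P$ lies in $\cl_j(S)$ for exactly one $j$, which we call its \emph{type}. Let $P_j$ be the set of atoms of type $j$ in $P$. Then $\nul_j(P\setminus P_j\mid S)=0$.

\medskip\noindent\emph{Step 2: choosing the atoms to remove.}
Extend $P_j$ to a basis $B_j$ of $\cl_j(S)$ by adding copies of atoms of $S$. We choose distinct atoms $a_1,\dots,a_k\in S$ and write $T_i:=S\setminus\{a_1,\dots,a_i\}$. For every $O$ and $j$, we maintain a set $Y_j\subseteq B_j$, initially empty, such that $T_i\cup Y_j$ is a basis of $\cl_j(S)$ after step $i$.

At step $i$, Brualdi's theorem gives an exchange bijection $\beta_j:T_{i-1}\to B_j\setminus Y_j$. We select it by a fixed rule depending only on $O$ and $a_1,\dots,a_{i-1}$. For $a\in T_{i-1}$, let
\[
H_i(a):=\{\beta_j(a):1\le j\le q\}\cap P .
\]
These sets are disjoint, each has at most one atom of each type, and together they miss at most $qk\le\eps n/16$ atoms of $P$.

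Call $a$ \emph{good} if $\Pr_O[|H_i(a)|\ge2\gamma q]\ge2\gamma$. If $a$ is not good, then $\E_O|H_i(a)|\le4\gamma q$. Such atoms contribute at most $4\gamma q|S|\le\eps n/8$ in total. The good atoms therefore contribute at least $\eps n/16$, so there are at least $k_0$ of them.

Choose $a_i$ uniformly among the good atoms and add $\beta_j(a_i)$ to each $Y_j$. Write $H_i:=H_i(a_i)$ and $h_i(a):=\Pr_O[a\in H_i]$. The sets $H_1,\dots,H_k$ are disjoint subsets of $O$, so
\begin{equation}\label{eq:h}
\sum_{i=1}^kh_i(a)\le x_a .
\end{equation}
Moreover, the atoms of type $j$ in $\bigcup_iH_i$ have nullity zero modulo $T_k$ in $N_j$.

\medskip\noindent\emph{Step 3: choosing the new pairs.}
For $i=1,\dots,k$ we try to choose a pair, using only $a_1,\dots,a_i$ and the earlier pairs. Let $Z$ be the multiset of atoms in the earlier pairs. By (N3) and (N4), for each $O$ there is a set $V\subseteq P$, depending only on $O$ and $Z$, such that $|V|\le2kq$ and
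\[
\nul_j\bigl(P\setminus(P_j\cup V)\mid S\cup Z\bigr)=0\qquad\text{for all }j.
\]
Step $i$ \emph{succeeds} if $\Pr_O[|H_i\setminus V|\ge\gamma q]\ge\gamma$. If it fails, then $\E_O|H_i\cap V|\ge\gamma^2q$, because $a_i$ is good. By disjointness of the sets $H_i(a)$, at most $2k/\gamma^2\le k_0/8$ choices of $a_i$ cause failure. Hence each step succeeds with probability at least $7/8$.

In a successful step, draw $O$ conditioned on $|H_i\setminus V|\ge\gamma q$. Let $(z,z')$ be a uniformly random ordered pair of distinct atoms of $H_i\setminus V$. Their common law satisfies $\mu(a)\le h_i(a)/(\gamma^2q)$. Apply Lemma~\ref{lem:decouple} with three chains for each $N_j$: the two given chains with $S\cup Z$ added to every member, and the single set $S\cup Z$. Thus $\Gamma=2(2L+2)^{9q}$. Draw a pair from the law of $(z,y)$ conditioned on $\mathcal E$, and add it to $Z$. A failed step adds nothing.

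The sequence $a_1,\dots,a_k$ is generated without reference to the pairs. So, conditionally on the whole sequence and on the earlier pairs, step $i$ satisfies
\begin{equation}\label{eq:pair}
\Pr[\text{a given position holds }a]\le\frac{2h_i(a)}{\gamma^2q},\qquad
\Pr[\text{the pair is }(a,a')]\le\frac{2\Gamma\,h_i(a)h_i(a')}{\gamma^4q^2}.
\end{equation}

For each $j$, the nullity of $\{z,z'\}$ modulo $S\cup Z$ in $N_j$ equals its number of atoms of type $j$, which is at most one. The nullity of $\{z,y\}$ is no larger, and is at least its own number of atoms of type $j$. Both counts of types sum to two over all $j$, so equality holds throughout. Hence the new pair has two different types. By (N2), the atoms of $Z$ that are not of type $j$ have nullity zero modulo $S$ in $N_j$.

\medskip\noindent\emph{Step 4: restoring feasibility.}
Discard a new atom of type $j$ if it is spanned in $N_j$ by $T_k$ together with the atoms of type $j$ from earlier steps. By the previous paragraph, $T_k$ and the remaining new atoms form a feasible set $S'$.

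Let $Z^j$ be the final multiset of new atoms of type $j$. By the end of Step~2, for every $O$, at most $|Z^j|$ atoms of type $j$ in $\bigcup_iH_i$ lie in $\cl_j(T_k\cup Z^j)$. The closure used to test each new atom is contained in this one. By \eqref{eq:pair}, the expected number of discarded atoms is therefore at most
\[
\frac4{\gamma^2q}\,\E\sum_j|Z^j|\le\frac{8k}{\gamma^2q}\le\frac k4 .
\]
Consequently, $\E[|S'|-|S|]\ge2\cdot\frac78k-k-\frac k4=\frac k2$. Since $|S'|-|S|\le k$, the event $|S'|-|S|\ge k/4$ has probability at least $\frac13$. We condition the batch on this event and replace $S$ by $S'$. This multiplies all probabilities, and all expectations of nonnegative quantities, by at most $3$.

\medskip\noindent\emph{Step 5: properties (c) and (d).}
Consider the batch before the final conditioning. To bound $\Pr[T\subseteq Z]$, sum over the assignments of the atoms of $T$ to the $2k$ positions. By \eqref{eq:pair} and \eqref{eq:h},
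\[
\Pr[T\subseteq Z]\le(4\Gamma/\gamma^4)^{|T|}x^T.
\]
After the conditioning, the same bound holds with $12$ in place of $4$. Summing over the assignments of the atoms of $T$ to the boundedly many phases proves (c).

Next fix $F$ and condition on everything before step $i$. We use (N4), Lemma~\ref{lem:decouple}(i), and the fact that the two events conditioned on in Step~3 have probabilities at least $\gamma$ and $\frac12$. The expected nullity of the new pair modulo $F\cup S\cup Z$ is then at most
\[
\frac1{k_0}\sum_{a\text{ good}}\frac{4}{\gamma^2q}\,\E_O\nul_j\bigl(H_i(a)\mid F\cup S\cup Z\bigr)
\le\frac{4\Delta_F}{\gamma^2qk_0}.
\]
The last inequality uses superadditivity and (N3). There are $k\le k_0$ steps, and $S'\subseteq S\sqcup Z$. So the conditioned batch increases $\nul_j(S\mid F)$ by at most $12\Delta_F/(\gamma^2q)$ in expectation. Adding over all phases proves (d).
\end{proof}

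\section{A $\frac{1-O(\eps)}{q\ln2}$-Approximation for Abundant Atoms}\label{sec:abundant}

We now apply the local search to all classes of abundant atoms.

\begin{theorem}\label{thm:abundant}
After replication, there is a random feasible set whose unexposed atoms have expected value at least $\frac{1-6\eps}{q\ln2}W_{\rm ab}$. If all atoms have value $1$, the bound improves to $\frac{2-11\eps}{q}W_{\rm ab}$.
\end{theorem}

\subsection{Classes and Bands}

For $u\in[0,1)$, let $m_c:=2^{c+u}$. In this section, class $E_c$ consists of the abundant atoms with $m_c\le v_a<2m_c$. For such an atom put $m_a:=m_c$. If $u$ is uniform, then $\E[m_a]=v_a\int_0^12^{-s}\,ds=v_a/(2\ln2)$. Fix $u$ for which $\sum_ax_am_a\ge W_{\rm ab}/(2\ln2)$.

Let $K$ be the constant of Lemma~\ref{lem:local}. Put $\kappa:=\eps^2/(6K)$, and choose an integer $g$ with
\begin{equation}\label{eq:g}
2^{-g}\bigl(K^2/\kappa+4K/\eps\bigr)\le\eps .
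\end{equation}
Delete $g$ consecutive classes out of every $g/\eps$, periodically, choosing the offset that loses the least weight. The maximal intervals of remaining classes are called \emph{bands}. With $n_c:=x(E_c)$ and sums restricted to the remaining classes, we have
\begin{equation}\label{eq:What}
\widehat W:=\sum_cm_cn_c\ge\frac{1-\eps}{2\ln2}W_{\rm ab}.
\end{equation}
If all atoms have value $1$, we take $u=0$ and obtain $\widehat W\ge(1-\eps)W_{\rm ab}$.

From now on $O$ is restricted to the remaining atoms. By Remark~\ref{rem:rep}, every nonzero $n_c$ is large. As before, subscripts restrict a set to certain classes; for example, $S_{B,\ge c}$ is the part of $S$ in the classes of band $B$ that are at least $c$. We also write $n_{\ge c}:=\sum_{c'\ge c}n_{c'}$.

For a band $B$, let $O_B^+$ be the part of $O$ in higher bands, and let $n_B^+:=\E|O_B^+|$. For each $j$, choose a \emph{protective set} $F_{B,j}$ of atoms that maximizes
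\[
\E\nul_j(O_B^+\mid F)-\kappa|F|.
\]
Comparison with $F=\emptyset$ gives $|F_{B,j}|\le n_B^+/\kappa$. Comparison with $F=F_{B,j}\cup X$, together with \eqref{eq:protect}, gives
\begin{equation}\label{eq:F}
\E_O\nul_j(O_B^+\mid X)\le\kappa|X|+\nul_j(X\mid F_{B,j})\qquad\text{for every feasible }X.
\end{equation}

\subsection{The Construction}

We process the bands from lowest to highest. Within each band, we process the classes from highest to lowest. Let $\ell:=\lceil2\log_2q\rceil$. For a class $c$ in band $B$, define
\[
U_c:=S_{B,>c},\qquad d_c:=\sum_j\nul_j\bigl(O_c\mid U_c\cup O_{B,>c}\bigr).
\]
By (N4), we can delete at most $d_c$ atoms from $O_c$ to obtain a set $O'_c$ that is feasible in the matroids $N_j:=M_j/U_c$. For $b<c$, let $Q_{c,b}$ consist of the atoms of classes at least $b$ that were chosen before class $c$ is processed. Note that $Q_{c,b}\supseteq U_c$.

Obtain $S_c$ from Lemma~\ref{lem:local}, applied to the matroids $N_j$, the law of $O'_c$, and the vector $x$ restricted to $E_c$. The two chains for $N_j$ are the single set $F_{B,j}$ and the sets $Q_{c,b}$ with $c-\ell\le b<c$, each with $U_c$ removed. If $n_c=0$, take $S_c=\emptyset$.

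The part $S_B$ chosen in each band is feasible, but the union $S$ need not be. Order the atoms with higher classes first. Let $C$ be obtained from $S$ by deleting each atom that is spanned in some $M_j$ by the earlier atoms of $S$. Then $C$ is feasible. Finally, let $S^*$ contain each atom of $C$ independently with probability $1-\eps$.

\begin{lemma}[Weight before deletion]\label{lem:size}
We always have $m(S)\ge\frac{2-\eps}{1+\eps}\cdot\frac{\widehat W}q$.
\end{lemma}

\begin{proof}
Fix $S$ and a band $B$. For $c\in B$, put $\sigma_c:=\sum_j\nul_j(S_c\mid U_c\cup O_{B,\ge c})$. Property (b), (N1), and $|O'_c|\ge|O_c|-d_c$ give
\begin{equation}\label{eq:class}
(2-\eps)n_c\le\E_O[2d_c+\sigma_c]+\eps q|S_c|.
\end{equation}
The top class of $B$ has $d_c=0$. Define $d_{c-1}:=0$ for the bottom class $c$.

Apply (N2) to the sets $O_c,S_c,O_{c-1},S_{c-1},\dots$, starting from the top class. Since $O$ is feasible, we get for every $b\in B$
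\[
\sum_{c\in B,\,c\ge b}(\sigma_c+d_{c-1})=\sum_j\nul_j\bigl(S_{B,\ge b}\sqcup O_{B,\ge b-1}\bigr)\le q|S_{B,\ge b}|.
\]
Now $2m_{c-1}=m_c$, so summation by parts yields
\[
\sum_{c\in B}m_c(2d_c+\sigma_c)=\sum_{c\in B}m_c(\sigma_c+d_{c-1})\le q\,m(S_B).
\]
Multiply \eqref{eq:class} by $m_c$ and sum over all classes to finish the proof.
\end{proof}

\begin{lemma}[Deleted weight]\label{lem:delete}
We have $\E[m(S\setminus C)]\le3\eps\widehat W/q$.
\end{lemma}

\begin{proof}
Fix a class $b$ in a band $B$. At most $\sum_j\nul_j(S_{\ge b})$ atoms of this class are deleted. Let $X:=S_{B,\ge b}$, which is feasible. Applying (N2) in the order of construction gives
\[
\nul_j(S_{\ge b})=\sum_{c\text{ above }B}\nul_j(S_c\mid Q_{c,b}).
\]
For $c>b+\ell$, bound the summand by $|S_c|$. For the other classes, use property (d). Since $O'_c\subseteq O_c$ and $Q_{c,b}\subseteq S_{\ge b}$, superadditivity, (N3), and property (a) give
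\[
\sum_{c\text{ above }B}\nul_j(O'_c\mid Q_{c,b})\le\nul_j(O_B^+\mid S_{\ge b})\le\nul_j(O_B^+\mid X)+\frac{3n_B^+}{\eps q}.
\]
Therefore,
\begin{equation}\label{eq:del1}
\E\nul_j(S_{\ge b})\le\frac Kq\Bigl(\E\nul_j(O_B^+\mid X)+\frac{4n_B^+}{\eps q}\Bigr)+\frac3{\eps q}\sum_{c>b+\ell}n_c .
\end{equation}

Similarly, $\nul_j(X\mid F_{B,j})=\sum_{c\in B,\,c\ge b}\nul_j(S_c\mid F_{B,j}\cup U_c)$. Apply (d) to each term, and use superadditivity and $\nul_j(O\mid F_{B,j}\cup X)\le|F_{B,j}|+|X|$. Together with \eqref{eq:F}, this gives
\begin{equation}\label{eq:del2}
\E\nul_j(O_B^+\mid X)\le\frac{3\kappa n_{\ge b}}{\eps q}+\frac Kq\Bigl(\frac{n_B^+}{\kappa}+\frac{4n_{\ge b}}{\eps q}\Bigr).
\end{equation}

Write $B(b)$ for the band of $b$. Summing geometric series, we obtain
\[
\sum_bm_bn_{\ge b}\le2\widehat W,\qquad
\sum_bm_bn^+_{B(b)}\le2^{-g}\widehat W,\qquad
\sum_bm_b\sum_{c>b+\ell}n_c\le\frac{\widehat W}{q^2}.
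\]
Substitute \eqref{eq:del2} into \eqref{eq:del1}, multiply by $m_b$, and sum over $j$ and $b$. The result is
\[
\E[m(S\setminus C)]\le\frac{\widehat W}{q}\Bigl(\frac{6K\kappa}{\eps}+2^{-g}\Bigl(\frac{K^2}\kappa+\frac{4K}\eps\Bigr)+\frac{8K^2+3}{\eps q}\Bigr).
\]
Each of the three terms in parentheses is at most $\eps$, by the choice of $\kappa$, by \eqref{eq:g}, and because $q$ is large.
\end{proof}

\subsection{Exposed Atoms}

\begin{lemma}[Exposed weight]\label{lem:exposed}
The exposed atoms of $S^*$ have expected $m$-weight at most $\eps\widehat W/q$.
\end{lemma}

\begin{proof}
Fix a band with lowest class $b$. Call the atoms of classes at least $b$ \emph{upper}, and the others \emph{lower}. Put $n:=n_{\ge b}$ and $N:=3n/(\eps q)$, so that $|S_{\ge b}|\le N$. The lower bands are constructed first. By property (c), every set $T$ of upper atoms satisfies
\[
\Pr[T\subseteq S_{\ge b}\mid S_{<b}]\le D_0^{N}x^T.
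\]
Here $L=\ell$, so $\ln D_0=O_\eps(q\ln\ln q)$.

Let $C^0$ be the result of applying the deletion rule to $S_{<b}$ alone. Then $C_{<b}\subseteq C^0$. Placing $S_{\ge b}$ in front of the lower atoms causes at most $N$ additional deletions in each matroid, so $|C^0\setminus C_{<b}|\le qN$. Hence, given $S$, each outcome of $S^*_{<b}$ is at most $\eps^{-qN}$ times as likely as it is for a $(1-\eps)$-subsample of $C^0$. The latter law depends only on $S_{<b}$. Let $Q$ be its average over $S_{<b}$. We obtain
\begin{equation}\label{eq:spread}
\Pr[T\subseteq S_{\ge b},\ S^*_{<b}=Y]\le(D_0\eps^{-q})^N\,x^T\,Q(Y).
\end{equation}

Let $\nu$ be the law of $S^*$. For $Z$ with $\nu(Z)>0$, define
\[
L(Z):=\{a\notin Z\text{ upper}:\ \nu(Z+a)>p_a\nu(Z)\}.
\]
For $a\notin Z$, the final subsampling gives
\begin{equation}\label{eq:thin}
\nu(Z+a)=\frac{1-\eps}{\eps}\Pr[S^*=Z,\ a\in C].
\end{equation}
Summing over the upper atoms shows that $p(L(Z))\le N/\eps$. Since these atoms are abundant, $D\,x(L(Z))\le N/\eps$. Also by \eqref{eq:thin}, the expected number of exposed upper atoms is
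\[
\sum_Z\sum_{a\in L(Z)}\nu(Z+a)\le\frac{\E[J]}{\eps},\qquad\text{where }J:=|C\cap L(S^*)|.
\]

To bound $J$, sum over the lower part $Y$ of $S^*$, its upper part $T$, and the set $T'=C\cap L(S^*)$. By \eqref{eq:spread},
\[
\E[D^J]\le(D_0\eps^{-q})^N\sum_YQ(Y)\sum_Tx^T\sum_{T'\subseteq L(T\cup Y)}D^{|T'|}x^{T'}
\le(D_0\eps^{-q})^Ne^{n+N/\eps}.
\]
Jensen's inequality now gives
\[
\E[J]\le\frac{N\ln D_0+qN\ln(1/\eps)+n+N/\eps}{\ln D}
=O_\eps\Bigl(\frac nq\cdot\frac{\ln\ln q}{\sqrt{\ln q}}\Bigr).
\]

Every atom in the band has weight at most $2^{g/\eps}m_b$, and $g$ depends only on $\eps$. Sum over the bands, using $\sum_bm_bn_{\ge b}\le2\widehat W$. The expected exposed weight is $O_\eps(\ln\ln q/\sqrt{\ln q})\cdot\widehat W/q$, which is at most $\eps\widehat W/q$ for large $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abundant}]
We have $v_a\ge m_a$. By Lemmas~\ref{lem:size}, \ref{lem:delete}, and~\ref{lem:exposed}, the unexposed atoms of $S^*$ have expected value at least
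\[
\Bigl((1-\eps)\Bigl(\frac{2-\eps}{1+\eps}-3\eps\Bigr)-\eps\Bigr)\frac{\widehat W}q\ \ge\ (2-9\eps)\frac{\widehat W}q .
\]
Both claims now follow from \eqref{eq:What} and the sentence after it.
\end{proof}

\section{The Online Algorithm}\label{sec:final}

The algorithm rounds and replicates the instance as in Section~\ref{sec:prelim}. If $W_{\rm sc}\ge\eps W$, it takes the random set of Theorem~\ref{thm:scarce} with $t=16/\eps$. Otherwise it takes the random set of Theorem~\ref{thm:abundant}. It then runs the simulation of Lemma~\ref{lem:online}. None of these steps needs the arrival order in advance.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the first case, the expected value is at least $\frac{t}{8q}\eps W=2W/q$. In the second case, $W_{\rm ab}\ge(1-\eps)W$, so the expected value is at least
\[
\frac{1-7\eps}{q\ln2}\,W,
\]
and at least $(2-13\eps)W/q$ if the values lie in $\{0,1\}$. All lower bounds imposed on $q$ depend only on $\eps$. The rounding loses an arbitrarily small fraction of the prophet's value, and it is not needed for values in $\{0,1\}$. Rescaling $\eps$ completes the proof.
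\end{proof}

\begin{remark}[The remaining gap]
The natural goal is a guarantee of order $\log q/q$, matching~\cite{FPT}. We do not reach this, nor a guarantee of $\omega(1/q)$. Theorem~\ref{thm:scarce} already gains an arbitrary constant factor on scarce atoms. Our analysis is limited by the abundant atoms, where each swap exchanges only one atom for two.
\end{remark}

\end{document}
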